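# A short proof that resolution with merge ancestors needs nearly quadratic length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vinyals, Li, Fleming, Kolokolova and Ganesh constructed formulas with $O(n\log n)$ variables and clauses that have resolution refutations of length $O(n\log n)$, but need length $\Omega(n^2\log n)$ in resolution with merge ancestors (RMA). This system contains the proofs produced by CDCL solvers with standard learning schemes. We give a short, self-contained proof of their theorem. It works directly on the given refutation, using one minimality argument and one count. It applies to the most general form of RMA and gives explicit constants for a family of 3-CNF formulas.

## 1. Introduction

### Previous results

Pipatsrisawat and Darwiche [PD] and Atserias, Fichte and Thurley [AFT] showed that idealised CDCL solvers polynomially simulate resolution. For formulas in $v$ variables, Beyersdorff and Böhm [BB] reduced the overhead from $O(v^4)$ to $O(v^3)$. Beame and Sun [BS] recently gave a simpler proof of that bound.

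Vinyals, Li, Fleming, Kolokolova and Ganesh [V+] showed that some overhead is necessary. Standard learning schemes only learn clauses whose derivation contains a *merge* in the sense of Andrews [A], and RMA is the subsystem of resolution with this restriction. Their main theorem is the following.

> **Separation theorem** [V+, Theorem 5.1]. There are formulas with $O(n\log n)$ variables and $O(n\log n)$ clauses that have resolution refutations of length $O(n\log n)$, but whose RMA refutations all have length $\Omega(n^2\log n)$.

They note that the lower bound holds, more generally, for all resolution refutations with the following property.

> **(R)** Every derived line that is used as a premise more than once has a merge somewhere in its derivation.

Their proof is the only one I know of. Its lower bound takes eight lemmas [V+, Lemmas 5.3–5.10]. It applies a random substitution to the refutation, converts the result back into a syntactic derivation, and extracts an initial fragment. It then splits the fragment into overlapping parts, and restricts and converts each part again. RMA is not closed under restrictions, so much of the work lies in showing that the relevant syntactic information survives these operations.

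### What is new

We give a simpler proof of the separation theorem, in the following explicit form.

**Theorem 1.** *Let $n\ge2$ and $\ell=\lceil 8\log_2 n\rceil$. There is a 3-CNF formula with at most $3n\ell$ variables and $3n\ell$ clauses that has a resolution refutation of length at most $7n\ell$, and for which every refutation with property (R) has length at least $n^2\log_2 n$. In particular, this lower bound holds for RMA.*

Several ingredients come from [V+]. Our formula is theirs, with implications in place of equivalences. We also use their observation that the binary axioms produce no merges, their division into windows with each inference charged at most twice, and their idea of setting whole blocks of variables to constants.

The new step is Lemma 2. It replaces the random restriction lemma, both conversions to syntactic derivations, the construction of the parts, and the inductions showing that the parts are valid and large. The refutation is never transformed, and no probabilistic estimate or outside result is needed. The count that ends the lemma is in the spirit of Haken's bottleneck counting [H].

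The whole proof is in Sections 3 and 4. Section 5 shows that it also covers the original formulas of [V+]. For completeness, the appendix proves their companion simulation theorem directly.

## 2. Definitions

Clauses are sets of literals, and $[n]=\{1,\dots,n\}$. A resolution *inference* derives $A\vee B$ from the premises $A\vee x$ and $B\vee\bar x$, where $x\notin A$ and $\bar x\notin B$. The variable $x$ is the *pivot*. The inference is a *merge* if $A$ and $B$ share a literal.

A *refutation* of a CNF formula is a sequence of clauses, called *lines*, that ends in the empty clause $\bot$. Each line is either an axiom (a clause of the formula) or is derived from two specified earlier lines. The *length* is the number of lines. The *derivation* of a line consists of that line and its ancestors.

An *input derivation* from a clause set $\Delta$ starts with a clause of $\Delta$ and repeatedly resolves the current clause with a clause of $\Delta$. An *RMA refutation* is a sequence of input derivations ending in $\bot$. Each may use the axioms and the final clauses of the earlier derivations, which are called *lemmas*. Each derivation but the last must contain a merge. The only derived lines that can be reused are the lemmas, so RMA refutations have property (R).

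A partial assignment *satisfies* a clause if it makes some literal true, and *falsifies* it if it makes every literal false.

## 3. The formula

There are $\ell$ *wires*. Wire $j\in[\ell]$ has variables $w_{j,0},\dots,w_{j,n}$ and $n$ axioms called *links*:
$$
\text{link }(j,k):\qquad \bar w_{j,k-1}\vee w_{j,k}\qquad(k\in[n]).
$$

Put $M=n\ell$. There are further variables $x_1,\dots,x_{M-1}$. A *position* $i\in[M]$ belongs to the wire $j$ with $j\equiv i\pmod\ell$, and has two *chain axioms*:
$$
\bar x_{i-1}\vee x_i\vee w_{j,0},\qquad\qquad \bar x_{i-1}\vee x_i\vee\bar w_{j,n}.
$$
The literals $\bar x_0$ and $x_M$ are omitted. This is a 3-CNF formula with $3M$ clauses and at most $3M$ variables.

**A short refutation.** For each wire, derive $\bar w_{j,0}\vee w_{j,n}$ in $n-1$ inferences. At each position $i$, use this clause and the two chain axioms to derive $\bar x_{i-1}\vee x_i$ in two inferences. Then $M-1$ more inferences give $\bot$. Including the axioms, the length is at most $7M$.

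This refutation uses each clause $\bar w_{j,0}\vee w_{j,n}$ a total of $n$ times, which (R) forbids. We show that under (R) a constant fraction of the wires must be traversed again for every $\ell$ consecutive positions.

## 4. The lower bound

Fix a refutation of length $L$ with property (R).

### Junctions

Call a line *pure* if all axioms in its derivation are links, and *mixed* otherwise.

Every pure line has the form $\bar w_{j,a}\vee w_{j,b}$ with $a<b$, and is derived from the links $(j,a+1),\dots,(j,b)$ by $b-a-1$ inferences, none of them a merge. This follows by induction, since the only way to resolve two such clauses is
$$
\frac{\bar w_{j,a}\vee w_{j,c}\qquad \bar w_{j,c}\vee w_{j,b}}{\bar w_{j,a}\vee w_{j,b}}.
$$
In particular, $\bot$ is mixed. By (R), no derived pure line is used twice.

A *junction* is an inference with one mixed premise and one pure premise $\bar w_{j,a}\vee w_{j,b}$. We say that it *uses* the $b-a$ links $(j,k)$ with $a<k\le b$. The junction and the derivation of its pure premise make up $b-a$ inferences. These sets of inferences are disjoint for different junctions, because no derived pure line is used twice. Hence
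$$
\sum_{\text{junctions}}(\text{number of links used})\ \le\ L. \tag{1}
$$
This is our only use of (R).

### Windows

For $i\in[M]$, let $\alpha_i$ be the partial assignment with $x_h=1$ for $h<i$ and $x_h=0$ for $h\ge i$. It satisfies all chain axioms except the two at position $i$. For a clause $C$, let
$$
I(C)=\{\,i\in[M] : \alpha_i\text{ does not satisfy }C\,\}.
$$
A literal $x_h$ of $C$ imposes the condition $i\le h$, and a literal $\bar x_h$ imposes $i>h$. So $I(C)$ is an interval, possibly empty.

The conclusion and the mixed premise of a junction have the same $x$-literals. They therefore have the same interval, which we call the interval of the junction.

Split $[M]$ into $n$ *windows* of $\ell$ consecutive positions. Each window contains one position of every wire. A junction *cuts* a window if its interval meets the window but does not contain it. An interval has two ends, so **each junction cuts at most two windows**.

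### The key lemma

**Lemma 2.** *Let $Q$ be a window. Let $J$ be the set of wires $j$ having a link $(j,k_j)$ that is used by no junction cutting $Q$. Then $L\ge(3/2)^{|J|}$.*

*Proof.* View each pattern $\rho\in\{0,1,*\}^J$ as a partial assignment. For each $j\in J$ with $\rho_j\ne *$, it sets all variables of wire $j$ to $\rho_j$, and it assigns nothing else. Define

> $C_\rho$ = the first mixed line $C$ such that $Q\subseteq I(C)$ and $\rho$ does not satisfy $C$.

This line exists, because $\bot$ qualifies.

**Claim.** *If $j\in J$ and $\rho_j=*$, then $C_\rho$ contains a variable of wire $j$.*

Suppose not. Let $i\in Q$ be the position belonging to wire $j$. Let $\beta$ be the union of $\rho$, $\alpha_i$, and the assignment
$$
w_{j,k}=1\ \text{ for }k<k_j,\qquad w_{j,k}=0\ \text{ for }k\ge k_j.
$$
None of these three parts satisfies $C_\rho$, so $\beta$ does not satisfy it. On the other hand, $\beta$ satisfies every chain axiom: those at position $i$ because $w_{j,0}=1$ and $w_{j,n}=0$, and the others through $\alpha_i$.

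Let $D$ be the first mixed line that $\beta$ does not satisfy. Then $D$ comes no later than $C_\rho$, and it is not an axiom. Let $A$ be a mixed premise of $D$, and let $B$ be the other premise.

By the choice of $D$, the assignment $\beta$ satisfies $A$. It must do so through the pivot literal, since the other literals of $A$ lie in $D$. Thus $\beta$ makes the pivot literal of $B$ false. The other literals of $B$ lie in $D$, so $\beta$ does not satisfy $B$. By the choice of $D$ again, $B$ is pure. Hence $D$ is derived by a junction.

Write $B=\bar w_{j',a}\vee w_{j',b}$. Since $\beta$ assigns the pivot, it assigns all of wire $j'$. It therefore sets $w_{j',a}=1$ and $w_{j',b}=0$. The only wire on which $\beta$ takes both values is $j$, so $j'=j$ and $a<k_j\le b$. The junction thus uses the link $(j,k_j)$, and so it does not cut $Q$. Its interval $I(D)$ contains $i\in Q$, and hence
$$
Q\subseteq I(D)=I(A).
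$$

Finally, $\rho$ does not satisfy $A$: it does not satisfy $D$, and it leaves the pivot unassigned because the pivot lies in wire $j$. So $A$ meets all the conditions in the definition of $C_\rho$, and comes before $C_\rho$. This contradiction proves the Claim.

Now fix a line $C$ and consider the patterns $\rho$ with $C_\rho=C$. In each coordinate $j\in J$, one of the three values is excluded:

- If $C$ contains no variable of wire $j$, the Claim excludes $*$.
- If $C$ contains a literal of wire $j$, the constant that makes this literal true is excluded.

So each line equals $C_\rho$ for at most $2^{|J|}$ of the $3^{|J|}$ patterns. Therefore $L\ge(3/2)^{|J|}$. ∎

### Proof of Theorem 1

Fix a window. By Lemma 2, for all but at most $\log_{3/2}L$ wires, each of the $n$ links of the wire is used by a junction cutting that window. Sum over the $n$ windows. Each junction cuts at most two of them, so (1) gives
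$$
2L\ \ge\ n^2\bigl(\ell-\log_{3/2}L\bigr). \tag{2}
$$
If $L\ge n^3$, then $L\ge n^2\log_2n$. Otherwise $\log_{3/2}L\le2\log_2L\le6\log_2n$. Since $\ell\ge8\log_2n$, inequality (2) again gives $L\ge n^2\log_2n$. Together with Section 3, this proves the theorem. ∎

## 5. The original formulas

The formula $F_{\ell,m,n}$ of [V+] has $m$ windows. Its wires have variables $w_{j,1},\dots,w_{j,n}$ and links in both directions. Its chain axioms are
$$
\bar x_{i-1}\vee x_i\vee w_{j,1}\vee w_{j,n},\qquad\qquad \bar x_{i-1}\vee x_i\vee\bar w_{j,1}\vee\bar w_{j,n}.
$$
Section 4 applies with two adjustments.

1. Pure lines have the form $\bar w_{j,a}\vee w_{j,b}$ with arbitrary $a,b$, and are still never merges. By (R), the inferences deriving such a line form a tree, so there are at least $|b-a|-1$ of them. As before, say that a junction uses the forward links $(j,k)$ with $a<k\le b$. Then (1) still holds. In Lemma 2, consider only forward links.
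2. The assignment $\beta$ gives the two ends of wire $j$ different values, so it still satisfies both chain axioms at position $i$.

We obtain $2L\ge m(n-1)(\ell-\log_{3/2}L)$. For the parameters $m=n$ and $\ell=48\log n$ of [V+], this gives $L=\Omega(n^2\log n)$.

## Appendix: the companion simulation

An *RML refutation* is an RMA refutation in which the last inference deriving each lemma is a merge. The following result is not needed for Theorem 1.

**Theorem 3** [V+, Theorem 4.2]. *If a formula in $v$ variables has a resolution refutation of length $L$, then it has an RML refutation with at most $vL$ inferences, and so of length $O(vL)$.*

The proof in [V+] uses Andrews' normal form for tree-like resolution [A], which the proof below avoids. The idea of keeping clauses available through unit propagation is from [PD, AFT]. Learning the last merge, and the literal count below, follow ideas in [V+, Section 4 and Lemma 2.3].

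*Proof.* Call a partial assignment *closed* for a clause set $\Delta$ if every clause of $\Delta$ is satisfied or has at least two unassigned literals. Say that $\Delta$ *blocks* a clause $C$ if no closed assignment falsifies $C$. A set blocks its own members, and blocking is preserved when the set grows.

*Unit propagation* repeatedly takes an unsatisfied clause with exactly one unassigned literal and makes that literal true. It either falsifies a clause or ends at the least closed extension of the starting assignment.

Start with $\Delta$ equal to the formula, and process the given refutation in order. Suppose that $\Delta$ blocks $A\vee x$ and $B\vee\bar x$, but not their resolvent $C=A\vee B$. We derive one lemma, in at most $v$ inferences, whose addition to $\Delta$ blocks $C$.

Let $\alpha$ be the least closed assignment falsifying $C$. Call a literal *open* if $\alpha$ leaves it unassigned. Since both premises are blocked, $x$ is open. Extend $\alpha$ by $x=0$ and propagate. Since $A\vee x$ is blocked, some $K_0\in\Delta$ becomes falsified.

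Go through the newly propagated variables in reverse order. Whenever one occurs in the current clause, resolve it away with the clause that propagated it. This gives an input derivation $K_0,\dots,K_s$ with side premises $R_1,\dots,R_s\in\Delta$ and $s\le v$. All its pivots are open.

The closed assignment $\alpha$ satisfies none of these clauses, so $K_0$ and every $R_p$ have at least two open literals. It follows that every $K_p$ has at least one, and that only a merge can make the number of open literals drop from $K_{p-1}$ to $K_p$. The only open literal of $K_s$ is $x$, so a merge occurs. Let $K_q$ be the conclusion of the last merge, and take it as the lemma.

The clauses $K_q,\dots,K_s$ each have exactly one open literal, say $y_q,\dots,y_s$, where $y_s=x$. For $p>q$, the open literals of $R_p$ are therefore $\bar y_{p-1}$ and $y_p$. Suppose an assignment is closed for $\Delta\cup\{K_q\}$ and falsifies $C$. It extends $\alpha$, so it must make $y_q,y_{q+1},\dots,y_s=x$ true in turn. It then falsifies the blocked clause $B\vee\bar x$, which is impossible. So $\Delta\cup\{K_q\}$ blocks $C$.

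After at most $L-1$ lemmas, $\Delta$ blocks $\bot$. Propagation from the empty assignment then falsifies a clause. Resolving away the propagated variables as above derives $\bot$ in at most $v$ more inferences. ∎
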